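\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\spot}{\mathrm{sp}}

\begin{document}

\title{Branches of Localised Dihedral Patterns Connecting\\ a Radial Spot to the Turing Point}
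\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Numerical continuation shows localised cellular patterns branching off a radial spot, whereas finite Fourier truncations predict that they are born at the Turing point. It has not been known where the spot breaks its symmetry, or whether these two events lie on one branch. We answer both questions for patterns of high dihedral order in two-component reaction-diffusion systems, without any truncation. We prove that the spot undergoes infinitely many symmetry-breaking bifurcations, which accumulate at the Turing point. There is one for each large angular wave number $m$ divisible by six, and for the Swift--Hohenberg equation it occurs at $\mu\sim3m^{-2}\log^2\frac{1+\sqrt5}{2}$. From it there issues a connected set of exact localised $\mathbb{D}_m$ patterns, which moves away from the Turing point, turns back, and continues all the way to that point. The proof identifies the untruncated matching condition as a three-wave equation on a triangular lattice of spacing proportional to $m\sqrt\mu$. Its solutions are controlled globally by a correlation inequality which the equation preserves. No computer assistance is used.
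\end{abstract}

\section{Introduction}

This paper concerns steady planar patterns which are cellular in a bounded region and decay to a uniform state outside it. Such patches occur in models of vegetation, nonlinear optics and ferrofluids; see the review \cite{BHL}. The usual settings for their study are the Swift--Hohenberg equation (SHE)
\begin{equation}\label{SH}
u_t=-(1+\Delta)^2u-\mu u+\gamma u^2-u^3
\end{equation}
and reaction-diffusion (RD) systems close to a Turing instability, which we place at $\mu=0$.

On the line, spatial dynamics explains how localised states are created and how their branches are organised \cite{Beck}. The same methods apply to radial states in the plane \cite{Scheel,LS,MS}. In particular, if $\gamma\ne0$ then a radial solution known as spot A bifurcates from $\mu=0$, with profile close to $\gamma^{-1}\sqrt{3\mu}\,J_0(r)$.

Much less is known about the branches of non-radial states. Lloyd et al.\ \cite{LSAC} computed hexagon patches and found that their branch meets that of the spot. Hill, Bramburger and Lloyd \cite{HBL} kept $N$ angular Fourier modes of a pattern with dihedral symmetry $\mathbb{D}_m$. They proved that solutions of an algebraic matching condition give branches of the truncated system which emerge from $\mu=0$. These branches depend on $N$, and their range of validity shrinks as $N\to\infty$. The authors of \cite{HBL} conjectured that exact dihedral patterns bifurcate from the Turing point, and posed the problem of predicting where symmetry-breaking bifurcations occur along the curves of localised solutions. Later work includes formal radial amplitude equations \cite{HL}, computer-assisted existence proofs at fixed parameters \cite{CLN,BC}, and a computer-assisted compact arc of patches with two folds \cite{XWX}. Global branches were obtained in \cite{HLT}, with a spatial heterogeneity added to the equation.

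Here we establish such a bifurcation diagram for the homogeneous, untruncated equations. We locate the symmetry-breaking points of high angular wave number on the spot branch, and we follow the bifurcating solutions until they reach the Turing point. The key is to let $m$ grow as $\mu$ decreases. The matching condition then becomes an equation on a triangular lattice, whose spacing $\ell$ is proportional to $m\sqrt\mu$. The spot is an explicit solution for every $\ell>0$. At $\ell=0$ one recovers the quadratic part of the classical amplitude equations for hexagons \cite{Hoyle}.

Our reduction follows the practice of splitting off the critical frequencies, as in the work on water waves in \cite{BGW}. The Stein--Tomas inequality is used to control the remainder, as it was for biharmonic ground states in \cite{LW}. For the global analysis we follow Rabinowitz's idea \cite{Rab} of confining a branch by a qualitative property which cannot be lost along it. The property that works here is log-supermodularity, familiar from correlation inequalities \cite{AD,KR} and discrete convex analysis \cite{Murota}.

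The main limitation is that $m$ must be large. The symmetry-breaking point for $m=6$ is not asymptotically close to $\mu=0$, and our theorems do not cover it. We obtain connected sets, which we do not prove to be curves, and we make no claim about stability.

Section~\ref{s:results} states the results. Section~\ref{s:red} derives the matching problem and locates the bifurcation points. Section~\ref{s:match} analyses the matching problem, and Section~\ref{s:global} transfers the conclusions to the RD system. Section~\ref{s:conc} lists some remaining questions.

\section{Main Results}\label{s:results}

After inverting the diffusion matrix, the steady RD system reads
\begin{equation}\label{RD}
\Delta\bu=\mathbf f(\bu,\mu),\qquad \bu:\R^2\to\R^2,
\end{equation}
with $\mathbf f\in C^3$ and $\mathbf f(\mathbf 0,\mu)=\mathbf 0$. Put $M(\mu)=D_\bu\mathbf f(\mathbf 0,\mu)$ and $Q=\frac12D^2_\bu\mathbf f(\mathbf 0,0)$. We use the hypotheses of \cite{HBL}, with lengths scaled so that the critical wave number is one.

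\begin{hyp}[Turing instability]\label{h1}
There is a basis $U_0,U_1$ of $\R^2$ with $M(0)U_0=-U_0$ and $M(0)U_1=-U_1+U_0$.
\end{hyp}

\begin{hyp}[Non-degeneracy]\label{h2}
If $U_0^*,U_1^*$ is the dual basis, then
\[
c_0:=-\tfrac14\langle U_1^*,M'(0)U_0\rangle>0,\qquad\gamma:=\langle U_1^*,Q(U_0,U_0)\rangle\neq0.
\]
\end{hyp}

The SHE with $\gamma\ne0$ satisfies both, with $\bu=(u,(1+\Delta)u)$ and $c_0=\frac14$. We call a solution \emph{localised} if it belongs to $H^2(\R^2)$. The group $\mathbb D_m$ is generated by the rotation through $2\pi/m$ and the reflection in the horizontal axis. We write
\begin{equation}\label{par}
\eps=\sqrt{c_0\mu},\qquad \ell=\frac{2m\eps}{\sqrt3},\qquad q=\ee^{-\ell},\qquad
\ell_*=\log\frac{1+\sqrt5}{2},\qquad \mu_m^*=\frac{3\ell_*^2}{4c_0m^2}.
\end{equation}
Thus $\mu=\mu_m^*$ exactly when $\ell=\ell_*$, that is, when $q+q^2=1$.

Our first theorem says where the spot can lose its symmetry.

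\begin{thm}\label{T1}
Assume Hypotheses~\ref{h1} and \ref{h2}. For small $\mu>0$ there is a continuous branch $\bu_\spot(\mu)$ of localised radial solutions of \eqref{RD} with
\[
\bu_\spot(\mu)=\gamma^{-1}\sqrt{12c_0\mu}\,\big(J_0(|x|)U_0+o(1)\big)
\]
locally uniformly as $\mu\to0$. Suppose that $\mu_n\to0^+$, that $m_n\in\mathbb N$ satisfy $\liminf m_n^2\mu_n>0$, and that the linearisation about $\bu_\spot(\mu_n)$ has a nonzero localised solution of angular wave number $m_n$. Then $6\mid m_n$ for all large $n$, and $\mu_n/\mu^*_{m_n}\to1$.
\end{thm}

This is the profile of spot A, and we refer to $\bu_\spot$ as the spot. To describe the bifurcating patterns, let $e_1=(1,0)$, and let $e_2,e_3$ be its rotations through $2\pi/3$ and $-2\pi/3$. For $\ell>0$ put $\Lambda_\ell=\ell(\Z e_1+\Z e_2)$ and
\[
G_jF(x)=\tanh\frac\ell2\sum_{t\in\ell\Z}\ee^{-|t|}F(x+te_j),\qquad
\Delta_jF(x)=\frac{F(x+\ell e_j)-2F(x)+F(x-\ell e_j)}{4\sinh^2(\ell/2)}.
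\]
For $\ell=0$ put $\Lambda_0=\R^2$, $G_jF=\frac12\int\ee^{-|t|}F(\cdot+te_j)\dd t$ and $\Delta_j=(e_j\cdot\nabla)^2$. In both cases $G_j=(1-\Delta_j)^{-1}$ is an average against a probability measure.

A \emph{field} is a function $A:\Lambda_\ell\to\mathbb C$ which satisfies $A(-x)=\overline{A(x)}$ and is invariant under reflection in $\R e_1$. We write $A_j$ for $A$ rotated so that $e_1$ is carried to $e_j$; in particular $A_1=A$. The \emph{matching problem} is
\begin{equation}\label{match}
A_1=G_1\big(\overline{A_2}\,\overline{A_3}\big).
\end{equation}
By rotation, it implies the two equations obtained by permuting the indices cyclically.

\begin{thm}\label{T2}
Assume Hypotheses~\ref{h1} and \ref{h2}. There are constants $m_0$, $C>1$ and $1<\lambda_1<\lambda_2$ with the following property. For every $m\ge m_0$ with $6\mid m$, there is a connected set $\cB_m\subset(0,Cm^{-2})\times H^2(\R^2)$ of solutions $(\mu,\bu)$ of \eqref{RD} such that:
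\begin{enumerate}
\item[(i)] The symmetry group of each solution is exactly $\mathbb D_m$, and $C^{-1}m\mu\le\|\bu\|_{L^2}^2\le Cm\mu$.
\item[(ii)] The closure of $\cB_m$ contains a spot $(\mu_m,\bu_\spot(\mu_m))$, and $\mu_m/\mu_m^*\to1$ as $m\to\infty$.
\item[(iii)] The closure of $\cB_m$ contains the Turing point $(0,\mathbf 0)$. For fixed $m$, every sequence in $\cB_m$ with $\mu\to0$ has a subsequence along which
\begin{equation}\label{profile}
\bu(x)=\frac{2\eps^2}{\gamma}\sum_{j=0}^{m-1}A(\eps\Theta_j^{-1}x)\,\ee^{\ii\Theta_je_1\cdot x}\,U_0+o(\eps)\quad\text{in }L^2.
\end{equation}
Here $\Theta_j$ is the rotation through $2\pi j/m$, and $A$ is a positive, exponentially decaying solution of \eqref{match} with $\ell=0$.
\item[(iv)] For every $\mu\in[\lambda_1\mu_m^*,\lambda_2\mu_m^*]$, the set $\cB_m$ contains two solutions which are not related by a Euclidean motion.
\end{enumerate}
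\end{thm}

By (ii), the spot has infinitely many symmetry-breaking points. By (iii), each branch deforms the spot continuously into a superposition of $m/6$ rotated hexagon patches. Part (iv) shows that it turns back on the way. For the SHE we have $\mu_m^*\approx0.695\,m^{-2}$.

\begin{rmk}
The lattice lines parallel to $e_1$ correspond to the angular modes $\ee^{\ii mn\theta}$, $n\in\Z$. If we discard the lines with $|n|>N$ and replace the weights $\ee^{-|t|}$ by one, then $A$ is constant on each line. Up to a factor, the constants solve $a_n=\sum_{i+j=n}a_ia_j$, which is the matching condition of \cite{HBL} for $6\mid m$. The solutions found here occupy about $1/\ell$ lines. A truncation can therefore be expected to resolve them only if $Nm\sqrt\mu\gg1$.
\end{rmk}

\section{Reduction to the Matching Problem}\label{s:red}

We use the convention $u(x)=\int\hat u(\xi)\ee^{\ii\xi\cdot x}\dd\xi$ and the coordinates
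\[
\eta=(\rho,\tau),\qquad \rho=\frac{|\xi|^2-1}{2\eps},\qquad \tau=\frac{\arg\xi}{\eps},\qquad \dd\xi=\eps^2\dd\eta.
\]
Put $\|u\|_\eps^2=\int(1+\rho^2)|\hat u|^2\dd\xi$, which for each $\eps>0$ is equivalent to the $H^2$ norm. Let $\mathcal A$ be the annulus $\big||\xi|^2-1\big|\le\frac1{10}$.

\subsection{The non-resonant terms}

\begin{lem}\label{L:Lp}
For $0<\eps\le1$ we have
\[
\|u\|_{L^\infty}+\|u\|_{L^6}\le C\eps^{1/2}\|u\|_\eps,\qquad \|u\|_{L^4}\le C\eps^{3/8}\|u\|_\eps.
\]
If $\hat u=0$ on $\mathcal A$, then $\|u\|_{H^2}\le C\eps\|u\|_\eps$.
\end{lem}

\begin{proof}
The last assertion is immediate. By Sobolev embedding we may therefore assume that $\hat u$ is supported in $\mathcal A$. The Stein--Tomas inequality \cite{Stein} states that $\|\int_{S^1}h(\omega)\ee^{\ii\omega\cdot x}\dd\omega\|_{L^6}\le C\|h\|_{L^2(S^1)}$, and the same bound is trivial for $L^\infty$. Apply it on each circle $|\xi|=k$, then use the Cauchy--Schwarz inequality in $k$ and $\int(1+\rho^2)^{-1}\dd k\le C\eps$. The $L^4$ bound follows by interpolation with $L^2$.
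\end{proof}

Write $\bu=u_0U_0+\eps^{1/8}u_1U_1$ and $\gamma_{ij}=\langle U_1^*,Q(U_i,U_j)\rangle$, and define
\[
b_\eps(\hat u,\hat u')=\frac{1_{\mathcal A}}{4\eps^2(1+\rho^2)}\,(1_{\mathcal A}\hat u)*(1_{\mathcal A}\hat u').
\]

\begin{lem}\label{L:rem}
For small $\mu>0$, equation \eqref{RD} is equivalent in $H^2$ to
\begin{equation}\label{fixed}
(\hat u_0,\hat u_1)=\Big(\sum_{i,j=0}^1\gamma_{ij}\,\eps^{(i+j)/8}\,b_\eps(\hat u_i,\hat u_j),\ 0\Big)+\mathcal R(u_0,u_1),
\end{equation}
where $\mathcal R$ is $C^1$ and $\mathcal R(0)=0$. On the ball $\|(u_0,u_1)\|_\eps\le K\eps^{1/2}$, the operator norm of $D\mathcal R$ with respect to $\|\cdot\|_\eps$ is at most $C_K\eps^{1/8}$.
\end{lem}

\begin{proof}
Let $\mathbf N=\mathbf f-M(\mu)\bu$ and $z=|\xi|^2-1$. The equation is $\hat\bu=-(|\xi|^2+M(\mu))^{-1}\hat{\mathbf N}$. In the basis $U_0,U_1$,
\[
|\xi|^2+M(\mu)=\begin{pmatrix}z+O(\mu)&1+O(\mu)\\-4\eps^2+O(\mu^2)&z+O(\mu)\end{pmatrix}.
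\]
The determinant is $z^2+4\eps^2+O(\eps^2|z|+\eps^4)$, and so
\[
-(|\xi|^2+M(\mu))^{-1}=\frac{U_0\langle U_1^*,\cdot\rangle}{4\eps^2(1+\rho^2)}+O\Big(\frac{1}{\eps\sqrt{1+\rho^2}}\Big).
\]
We estimate three contributions to $D\mathcal R$ with Lemma~\ref{L:Lp}. Let $\|\psi\|_\eps,\|\psi'\|_\eps\le1$.

The error in the multiplier contributes at most $C\eps^{-1}\|\bu\|_{L^4}\|\psi\|_{L^4}\le C\eps^{1/4}$. This becomes $C\eps^{1/8}$ in the equation for $u_1$.

For the main multiplier we argue by duality. Since $D\mathbf N(\bu)-2Q(\bu,\cdot)=O(|\bu|^2+\mu|\bu|)$, the terms other than $Q$ contribute at most
\[
C\eps^{-2}\int(|\bu|^2+\mu|\bu|)|\psi||\psi'|\le C\eps^{1/2}.
\]

Finally, consider $\eps^{-2}\int\langle U_1^*,Q(\bu,\psi)\rangle\psi'$ when one of the three factors has its spectrum outside $\mathcal A$. Estimate that factor in $L^2$ and the other two in $L^4$. The result is $C\eps^{-2}\cdot\eps\cdot\eps^{3/4}\cdot\eps^{1/2}=C\eps^{1/4}$.
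\end{proof}

\subsection{The resonant term}

Let $6\mid m$ and $0<\ell\le2$. A real function is $\mathbb D_m$-invariant if and only if its Fourier transform is real, even in $\tau$, and periodic in $\tau$ with period
\[
P=\frac{2\pi}{m\eps}=\frac{4\pi}{\sqrt3\,\ell}.
\]
Let $\cH$ be the Hilbert space of real functions on $\R^2$ which are even in $\tau$, with $\|v\|^2=\int(1+\rho^2)v^2\dd\eta$. Let $\Sigma_\ell=\{|\tau|<P/2\}$, and $\Sigma_0=\R^2$. We put
\[
v_i=\tfrac\gamma2\,1_{\Sigma_\ell}\hat u_i\in\cH,\qquad \bv=(v_0,v_1),
\]
extended by zero to $\rho<-1/(2\eps)$. Then $\|u_i\|_\eps=2|\gamma|^{-1}\sqrt m\,\eps\|v_i\|$. Since $m\eps\le\sqrt3$, Lemma~\ref{L:rem} applies on bounded subsets of $\cH^2$.

Equation \eqref{fixed} takes the form $\bv=\cT^m_\ell(\bv)$. Here $\cT^m_\ell$ acts on all of $\cH^2$: its argument is first restricted to $\Sigma_\ell\cap\{\rho>-1/(2\eps)\}$ and extended periodically. Its leading term is $(B_{\eps,\ell}(v_0,v_0),0)$, where $B_{\eps,\ell}$ is $2b_\eps$ in these coordinates.

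In the convolution, three vectors $\xi_1=\xi_2+\xi_3$ of $\mathcal A$ form a nearly equilateral triangle, which has two possible orientations. Write their arguments as $\eps\tau_1$, $\mp\frac\pi3+\eps\tau_2$ and $\pm\frac\pi3+\eps\tau_3$. As $6\mid m$, the shifts by $\pi/3$ have no effect, and
\begin{equation}\label{B}
B_{\eps,\ell}(v,\psi)(\eta_1)=\frac{1_{\Sigma_\ell}(\eta_1)}{2(1+\rho_1^2)}\sum_\pm\int v(\eta_2^\pm)\,\psi(\eta_3)\dd\eta_3 .
\end{equation}
In this formula $v$ and $\psi$ are extended periodically, and all three vectors are restricted to $\mathcal A$. We need two elementary facts.
\begin{enumerate}
\item[(a)] Both $\rho_2^\pm$ and $\tau_2^\pm-\tau_1$ depend only on $\rho_1$, $\rho_3$ and $\tau_3-\tau_1$. The first is monotone in $\tau_3$, with $|\partial\rho_2^\pm/\partial\tau_3|=|\xi_1\times\xi_3|\in[\frac12,2]$.
\item[(b)] As $\eps\to0$ we have $\eta_2^\pm\to R_\pm\eta_1-R_\pm^2\eta_3$ in $C^1_{\rm loc}$, where $R_\pm$ is the rotation through $\pm\pi/3$.
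\end{enumerate}
For $\eps=0$ and $\ell\in[0,2]$ we define $B_\ell=B_{0,\ell}$ by \eqref{B} with this limit and no restriction on the domain. Property (a) still holds, and
\begin{equation}\label{B0}
B_\ell(v,\psi)=\frac{1_{\Sigma_\ell}}{2(1+\rho^2)}\sum_\pm(v\circ R_\pm)*(\psi\circ R_\mp).
\end{equation}

\begin{lem}\label{L:HS}
The operator $B_{\eps,\ell}(v,\cdot)$ on $\cH$ has Hilbert--Schmidt norm at most $C\|v\|$. If $\eps_n\to0$, $\ell_n\to\ell$ and $v_n\to v$, then $B_{\eps_n,\ell_n}(v_n,\cdot)\to B_\ell(v,\cdot)$ in that norm. The value $\eps_n=0$ is allowed.
\end{lem}

\begin{proof}
Write $\langle\rho\rangle=\sqrt{1+\rho^2}$. After conjugation to the unweighted space $L^2$, the operator has on $\Sigma_\ell\times\Sigma_\ell$ the kernel
\[
\frac1{2\langle\rho_1\rangle\langle\rho_3\rangle}\sum_\pm\sum_{j\in\Z}v\big(\eta_2^\pm(\eta_1,\rho_3,\tau_3+jP)\big),
\]
with only $j=0$ present if $\ell=0$. By (a), the values of $\rho_2^\pm$ for different $j$ are at least $P/2\ge1$ apart. Hence $\sum_j\langle\rho_2^\pm\rangle^{-2}\le C$. By the Cauchy--Schwarz inequality, the squared norm is at most
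\[
C\sum_\pm\int\frac{\langle\rho_2^\pm\rangle^2\,v(\eta_2^\pm)^2}{\langle\rho_1\rangle^2\langle\rho_3\rangle^2}\dd\tau_3\dd\tau_1\dd\rho_1\dd\rho_3 ,
\]
where $\tau_1$ ranges over one period and $\tau_3$ is unwrapped. Change variables from $\tau_3$ to $\rho_2$, and then from $\tau_1$ to $\tau_2$. This gives the bound $C\|v\|^2$. It also shows that the region $\max(|\rho_1|,|\rho_3|)>R$ contributes at most $C\|v\|^2/R$.

For the convergence it is therefore enough to take $v_n=v$ continuous with compact support, and $|\rho_1|,|\rho_3|\le R$. The kernels are then uniformly bounded, and they converge almost everywhere by (b). Their supports are uniformly bounded as well. This is clear if $\ell>0$. If $\ell=0$, a bound on $\rho_2$ bounds $\tau_3+jP-\tau_1$ and $\tau_2-\tau_1$. Since $P\to\infty$, the support of $v$ then confines $\tau_1$ and $\tau_3$ to a bounded set. Dominated convergence completes the proof.
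\end{proof}

Define $\cT_\ell(\bv)=(B_\ell(v_0,v_0),0)$, and put $\cT^\infty_\ell=\cT_\ell$ and $\cT^m_0=\cT_0$. For finite $m$ and $\ell>0$, the map $\cT^m_\ell(\bv)$ is jointly continuous in $(\ell,\bv)$, because the identification of $\bv$ with $\bu\in H^2$ is. Lemmas~\ref{L:rem} and \ref{L:HS} now give the following.

\begin{prop}\label{P:red}
For large $m$, the map $\cT^m_\ell(\bv)$ is jointly continuous in $(1/m,\ell,\bv)$, including at $m=\infty$ and at $\ell=0$. If $m_n\to\infty$, $\ell_n\to\ell$ and $\bv_n\to\bv$, then $D\cT^{m_n}_{\ell_n}(\bv_n)$ converges in norm to the compact operator $D\cT_\ell(\bv)$. On bounded sets,
\[
\|D\cT^m_\ell(\bv)-D\cT^m_\ell(\bv')\|\le C\|\bv-\bv'\|+o(1)\qquad\text{as }m\to\infty.
\]
\end{prop}

We call $(\ell,v)$ a \emph{limit solution} if $v=B_\ell(v,v)$, and we identify $v$ with $(v,0)$.

\subsection{The triangular lattice}

To $v\in\cH$ we associate the field
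\begin{equation}\label{field}
A(x)=Z\int_{\Sigma_\ell}v(\eta)\,\ee^{\ii\eta\cdot x}\dd\eta,\quad x\in\Lambda_\ell,\qquad Z=\tfrac\ell2\coth\tfrac\ell2,
\end{equation}
with $Z=1$ if $\ell=0$. Integrals over $\Lambda_\ell$ refer to the counting measure multiplied by the area of a cell. Let $D_j$ be the forward difference quotient along $e_j$ with step $\ell$, or the derivative if $\ell=0$. By Plancherel's theorem, $A$ and $D_1A$ are square integrable. Let $\Lambda_\ell^*$ be the dual lattice, which is generated by $R_\pm(0,P)$, with $\Lambda_0^*=\{0\}$. Put $w(\eta)=1+\operatorname{dist}(\eta,\Lambda^*_\ell)$.

\begin{lem}\label{L:lattice}
Let $v$ have field $A$ and put $S=\overline{A_2}\,\overline{A_3}$. Then
\begin{equation}\label{hatS}
B_\ell(v,v)=\frac{1_{\Sigma_\ell}}{(2\pi Z)^2(1+\rho^2)}\int_{\Lambda_\ell}S(x)\,\ee^{-\ii\eta\cdot x}\dd x,
\end{equation}
and this function has field $G_1S$. In particular, fields of limit solutions solve \eqref{match}.
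\end{lem}

\begin{proof}
For $\ell=0$ this is the convolution theorem. For $\ell>0$, the function $(v\circ R_+)*(v\circ R_-)$ is $\Lambda^*_\ell$-periodic, because its factors are invariant under the two generators. We unfold the integral over a cell into a product of integrals over two strips. The Fourier coefficient at $x\in\Lambda_\ell$ is then $Z^{-2}A(R_+x)A(R_-x)$. This equals $Z^{-2}S(x)$, since $R_\pm=-R_\mp^2$, and \eqref{hatS} follows.

Now insert \eqref{hatS} in \eqref{field}. Integration in $\tau$ selects one horizontal lattice line, and $\int\ee^{\ii\rho t}(1+\rho^2)^{-1}\dd\rho=\pi\ee^{-|t|}$. The resulting constant is $\ell/(2Z)=\tanh(\ell/2)$.
\end{proof}

We shall need convergence in the stronger norm
\[
\|F\|_*=\sup_{x,i,j}\big(|F|+|D_iF|+|D_iD_jF|\big).
\]

\begin{lem}\label{L:reg}
Let the limit solutions $(\ell_n,v_n)$ converge to $(\ell,v)$, with fields $A^n$ and $A$. Then $A$, $D_iA$ and $D_iD_jA$ tend to zero at infinity, and are continuous if $\ell=0$. Moreover $\|A^n-\tilde A^n\|_*\to0$. Here $\tilde A^n$ is the restriction of $A$ to $\Lambda_{\ell_n}$ if $\ell=0$, and is $A$ dilated onto $\Lambda_{\ell_n}$ if $\ell>0$.
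\end{lem}

\begin{proof}
If $\ell>0$ then $v_n\to v$ in $L^1$, and this suffices. Let $\ell=0$, and put $W=\min(w,N)^4$ for the lattice $\Lambda_{\ell_n}$. This weight is invariant under $R_\pm$ and $\Lambda^*_{\ell_n}$, and $W(\eta+\eta')\le16(W(\eta)+W(\eta'))$. By \eqref{B0},
\[
W|v_n|\le K_n(W|v_n|),\qquad K_n=32B_{\ell_n}(|v_n|,\cdot).
\]
The operators $K_n$ converge in norm to a compact operator. So there is an $R$ with $\|K_n1_{|\eta|>R}\|\le\frac12$ for large $n$, and therefore $\|Wv_n\|\le C(1+R)^4\|v_n\|$. Letting $N\to\infty$ shows that $\|w^4v_n\|$ is bounded.

The integrals of $w^{-4}(1+\rho^2)^{-1}$ over $\Sigma_{\ell_n}\cap\{|\eta|>R'\}$ tend to zero as $R'\to\infty$, uniformly in $n$. By the Cauchy--Schwarz inequality, $w^2v_n\to(1+|\eta|)^2v$ in $L^1$. The symbols of $D_i$ are bounded by $w$ and converge locally uniformly, so the lemma follows from \eqref{field}.
\end{proof}

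\subsection{The radial spot}

The function $v_\spot=\sqrt3/(2\pi^2(1+\rho^2))$, restricted to $\Sigma_\ell$, is a limit solution for every $\ell>0$. We call it the \emph{limit spot}. Its field vanishes off the axis $\R e_1$, and
\[
A(te_1)=\coth(\ell/2)\,\ee^{-|t|}.
\]
Define the functional $\chi_\ell(\bv)=\operatorname{Re}A(\ell e_2)$, where $A$ is the field of $v_0$. It depends only on the angular modes $\ee^{\pm\ii m\theta}$.

\begin{lem}\label{L:spec}
The nonzero eigenvalues of $K_\ell=2B_\ell(v_\spot,\cdot)$ are $2$ and $\pm q^\nu+q^{2\nu}$, $\nu\ge1$, listed with algebraic multiplicity. Moreover $\chi_\ell K_\ell=(q+q^2)\chi_\ell$. On radial functions the only nonzero eigenvalue is $2$.
\end{lem}

\begin{proof}
In terms of fields, $K_\ell\psi=G_1(A_2\overline{\psi_3}+A_3\overline{\psi_2})$. The source is supported on the axes $\R e_2$ and $\R e_3$. By symmetry it depends only on the numbers $z_\nu=\psi(\nu\ell e_2)$, $\nu\ge0$, of which $z_0$ is real. The nonzero spectrum of $K_\ell$ is therefore that of the map it induces on these numbers.

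Clearly $z_0\mapsto2z_0$. For $\nu\ge1$, the horizontal line through $\nu\ell e_2$ carries two sources, at $\nu\ell e_2$ and at $-\nu\ell e_3$. These points are a distance $\nu\ell$ apart, so $z_\nu\mapsto q^\nu(\overline{z_\nu}+q^\nu z_\nu)$.
\end{proof}

In particular, the limit spot is nondegenerate for all $\ell>\ell_*/2$ except $\ell=\ell_*$.

\begin{proof}[Proof of Theorem~\ref{T1}]
The map $\cT^m_\ell$ preserves radial functions. By Proposition~\ref{P:red}, Lemma~\ref{L:spec} and the contraction principle, it has a unique radial fixed point $\bv^m_\spot(\ell)$ near the limit spot. This holds for large $m$, uniformly for $\ell$ in compact subsets of $(0,2]$. By uniqueness, these solutions fit together into one continuous branch $\bu_\spot(\mu)$. As $\mu\to0$ we have $\frac\gamma2(\hat u_0,\hat u_1)\to(v_\spot,0)$ in $L^2((1+\rho^2)\dd\rho)$, and hence in $L^1(\dd\rho)$. Fourier inversion gives the stated profile.

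Now let $m=m_n$ be any integer, and define $\ell$ by \eqref{par}. After passing to a subsequence, $m$ is constant modulo $6$ and $\ell$ has a limit in $(0,\infty]$. We linearise \eqref{fixed} on functions $\psi(\rho)\ee^{\ii m\arg\xi}$. Lemma~\ref{L:rem} needs no symmetry, so the remainder tends to zero in norm. As in \eqref{B}, but now keeping the shifts by $\pi/3$, the leading term is
\[
\psi\mapsto\frac1{1+\rho_1^2}\sum_\pm\ee^{\pm\ii m\pi/3}\int\psi(\rho_3)\Big[\int v_0(\rho_2^\pm)\,\ee^{\ii m\eps\sigma}\dd\sigma\Big]\dd\rho_3,\qquad\sigma=\tau_3-\tau_1 .
\]
By (a) the bracket is uniformly bounded. The same bound shows that the terms carrying a factor $\eps^{1/8}$ tend to zero.

By (b), $\rho_2^\pm\to\frac12(\rho_1+\rho_3)\pm\frac{\sqrt3}2\sigma$. The bracket therefore converges pointwise to $\pi^{-1}q\,\ee^{\mp\ii\ell(\rho_1+\rho_3)/2}$. If $\ell\to\infty$ this holds with $q=0$, by the Riemann--Lebesgue lemma. So the operator converges in Hilbert--Schmidt norm to
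\[
K\psi=\frac{2q}{\pi(1+\rho_1^2)}\int\cos\Big(\frac{m\pi}3-\frac\ell2(\rho_1+\rho_3)\Big)\psi(\rho_3)\dd\rho_3 .
\]
Put $\omega=\ee^{\ii m\pi/3}$ and $z_\pm=\int\ee^{\mp\ii\ell\rho/2}\psi\dd\rho$. Then $K$ acts by $(z_+,z_-)\mapsto q(\omega qz_++\bar\omega z_-,\ \omega z_++\bar\omega qz_-)$, and
\[
\det(1-K)=1-\Big(1+2\cos\frac{m\pi}3\Big)q^2+q^4 .
\]
This determinant must vanish. If $6\nmid m$, it is at least $(1-q^2)^2>0$. If $6\mid m$, its only zero in $[0,1)$ is $q=\ee^{-\ell_*}$. As this applies to every subsequence, the theorem follows.
\end{proof}

\section{Solving the Matching Problem}\label{s:match}

For $x=\sum x_ie_i$ put $s_1=x_2-x_3$, $s_2=x_3-x_1$ and $s_3=x_1-x_2$. The lattice lines parallel to $e_j$ are the level sets of $s_j$, and $s_1+s_2+s_3=0$. For a real field we write
\[
a=A(0),\qquad \alpha(t)=A_1(te_1),\qquad \beta(t)=A_i(te_j)\quad(i\ne j).
\]
By symmetry $\beta$ does not depend on $i$ and $j$, and both $\alpha$ and $\beta$ are even. Throughout, $s$ and $t$ range over $\ell\Z$, or over $\R$ if $\ell=0$.

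\subsection{Properties of the matching problem}

Call a bounded function $F>0$ on $\Lambda_\ell$ \emph{admissible} if
\begin{equation}\label{adm}
F(x+se_i+te_j)\,F(x)\ge F(x+se_i)\,F(x+te_j)\qquad(i\ne j,\ s,t\ge0).
\end{equation}
For $\ell>0$, or for $F\in C^2$, this is equivalent to
\[
H_{ij}F:=F\,D_iD_jF-D_iF\,D_jF\ge0\qquad(i\ne j).
\]
Since $e_1+e_2+e_3=0$, an admissible function is log-concave along every lattice line. An admissible field $A$ also satisfies
\begin{equation}\label{sector}
a\,A(se_i-te_j)\le A(se_i)\,A(te_j)\qquad(i\neq j,\ s,t\ge0).
\end{equation}
The six sectors in \eqref{sector} cover the plane, so $\max A=a$.

Products of admissible functions are admissible. So is $G_jF$, by the following theorem of Karlin and Rinott \cite{KR}. A positive function on a product of totally ordered measure spaces is called log-supermodular if it satisfies the inequality in \eqref{adm} in each pair of variables. The theorem states that all marginals of such a function are log-supermodular. We apply it to
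\[
(x_1,x_2,x_3,y)\mapsto\ee^{-|x_1-y|}F(ye_1+x_2e_2+x_3e_3).
\]

Let $p_*$ be the limit spot at $\ell=\ell_*$. We define
\[
\cK=\{p_*\}\cup\{\text{limit solutions }(\ell,v)\in[0,2]\times\cH\text{ whose field is admissible}\}.
\]
The aim of this section is to show that $\cK$ is compact, and that it is isolated from the other limit solutions away from $p_*$.

\begin{lem}\label{L:pos}
Let $A\ge0$ be the field of a limit solution, with $a>0$. If $\ell=0$ or $\beta(\ell)>0$, then $A>0$. If $\ell>0$, $\beta(\ell)=0$ and $A$ is a pointwise limit of admissible fields, then $A$ is the limit spot.
\end{lem}

\begin{proof}
By \eqref{match}, on each line $\{s_1=s\}$ the field is either positive or identically zero. The set of $s$ for which it is positive is symmetric. It is also closed under addition, because the lines $\{s_2=s\}$ and $\{s_3=s'\}$ meet on $\{s_1=-s-s'\}$. This proves the first claim.

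In the second case, log-concavity gives $\beta(t)=0$ for all $t\ne0$. So $A$ is supported on $\R e_1$, and \eqref{match} determines it.
\end{proof}

\begin{lem}\label{L:strict}
If $A$ is the field of a point of $\cK\setminus\{p_*\}$, then $H_{ij}(A_2A_3)>0$ everywhere, for all $i\ne j$.
\end{lem}

\begin{proof}
Write $S_y=(A_2A_3)(ye_1+x_2e_2+x_3e_3)$ and $k_y=\ee^{-|x_1-y|}$. Up to a positive factor,
\[
H_{12}A_1(x)=\iint_{y<y'}k_yk_{y'}S_yS_{y'}\Big(\frac{D_1k_{y'}}{k_{y'}}-\frac{D_1k_y}{k_y}\Big)\Big(\frac{D_2S_{y'}}{S_{y'}}-\frac{D_2S_y}{S_y}\Big)\dd y\dd y' .
\]
Both brackets are nonnegative, and the first is positive when $y\le x_1<y'$.

Suppose that $H_{12}A_1(x)=0$. Then $H_{12}(A_2A_3)$, and hence $H_{12}A_2$, vanishes on the $e_1$-line through $x$. We repeat the argument for $A_2$ at each point of that line. It shows that $H_{12}(A_3A_1)$, and hence $H_{12}A_1$, vanishes on all of $\Lambda_\ell$. By reflection $H_{13}A_1\equiv0$ as well. Then $\log A_1$ is affine on each $e_1$-line, which is impossible because $A_1$ tends to zero at infinity.

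So $H_{ij}A_i>0$ whenever $i\ne j$. Every pair $\{i,j\}$ contains $2$ or $3$, and the lemma follows.
\end{proof}

\subsection{A priori bounds}

\begin{prop}\label{P:bounds}
There is a constant $C$ such that every point of $\cK\setminus\{p_*\}$ satisfies
\[
\cosh\ell<2,\qquad 1<a\le C,\qquad A(x)\le C\ee^{-|x|/4}.
\]
\end{prop}

\begin{proof}
On the axis $\R e_1$, the equations for $A_1$ and $A_2$ read
\begin{equation}\label{axis}
\Delta_1\alpha=\alpha-\beta^2,\qquad 1-\alpha(t)=\frac{\Delta_2A_2(te_1)}{\beta(t)} .
\end{equation}
Since $a=(G_1\beta^2)(0)<a^2$, we have $a>1$. From \eqref{sector}, for $0<h\le t$,
\begin{equation}\label{nbr}
A_2(te_1-he_2)\le\beta(t),\qquad A_2(te_1+he_2)=A_2\big((t-h)e_1-he_3\big)\le\beta(t-h).
\end{equation}

\emph{Step 1: the bound on $\ell$.} Let $\ell>0$. At $t=\ell$ we have $A_2(\ell e_1+\ell e_2)=A_2(-\ell e_3)=\beta(\ell)$. With \eqref{nbr} this gives $\Delta_2A_2(\ell e_1)\le0$, so $\alpha(\ell)\ge1$. Hence
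\[
a(a-1)=\frac{a-\alpha(\ell)}{\cosh\ell-1}\le\frac{a-1}{\cosh\ell-1},
\]
and so $\cosh\ell<2$.

\emph{Step 2: no concentration.} Let $d$ be the least $t>0$ with $\beta(t)\le a/2$. We claim that $d$ is bounded below.

By \eqref{match}, $A_j$ changes by a factor of at most $\ee^{|t|}$ over a distance $|t|$ along an $e_j$-line. Hence $|\log(A_j/\beta(s_j))|\le|s_k|$ for $k\ne j$. Let $\dd t$ denote the measure for which $G_j$ has density $\ee^{-|t|}$. Evaluating \eqref{match} at $se_2$ gives
\[
\beta(s)=\int\beta(t)\,\beta(s-t)\,\ee^{\vartheta(s,t)}\dd t,\qquad|\vartheta(s,t)|\le2|t|+2|s-t|.
\]
Put $I=\int\beta\dd t$, and let $X$ be a random variable with density $\beta/I$. We integrate the last identity against $1$ and against $s^2$. Since $\beta$ is even,
\[
1\le I\,\big(\mathbb E\,\ee^{2|X|}\big)^2,\qquad
\mathbb EX^2\ge2I\;\mathbb E\big[X^2\ee^{-2|X|}\big]\;\mathbb E\,\ee^{-2|X|}.
\]
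By log-concavity, $\beta\ge\beta(d)$ on $[-d,d]$, and $\beta(t)\le\beta(d)\,2^{1-|t|/d}$ outside this interval. As $d\ge\ell$, it follows for small $d$ that $\mathbb E\,\ee^{\pm2|X|}=1+O(d)$ and $\mathbb E|X|^3\le Cd\,\mathbb EX^2$. Since $\mathbb EX^2>0$, the two inequalities give $1\ge2-O(d)$. This proves the claim.

Consequently $a=(G_1\beta^2)(0)\ge c\,a^2\min(d,1)$, and so $a\le C$.

\emph{Step 3: no spreading.} Let $y=-\log\beta$, which is even and convex. For $t>0$ put $b(t)=(y(t)-y(t-\ell))/\ell$, or $b=y'$ if $\ell=0$. Then $b$ is nonnegative and nondecreasing.

The operator $\Delta_j$ multiplies $\ee^{bt}$ by $\sinh^2(b\ell/2)/\sinh^2(\ell/2)$, which is at most $b^2$ for $0\le b\le1$. Take $h=\ell$ in \eqref{nbr}, or let $h\to0$ if $\ell=0$. The two ratios $A_2(te_1\pm he_2)/\beta(t)$ have product at most one. One of them is at most $1$, and the other is at most $\beta(t-h)/\beta(t)$. So \eqref{axis} gives
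\begin{equation}\label{lower}
\alpha\ge1-b^2\qquad\text{where }b\le1 .
\end{equation}
On the other hand, $\beta(t+s)\le\beta(t)\ee^{-b(t)s}$ for all $s$. Hence $\alpha=G_1\beta^2\le\beta^2/(1-4b^2)$ where $b<\frac12$. Together these bounds give $\beta^2\ge1-5b^2$, and therefore
\begin{equation}\label{slope}
y\le4b^2\qquad\text{where }b\le\tfrac14 .
\end{equation}

Let $T$ be the largest $t$ with $y(t)\le0$. By \eqref{slope}, beyond $T+\ell$ the function $\sqrt y$ grows with slope at least $\frac14$, and remains at most $\frac12$, for as long as $b\le\frac14$. Hence $b(t)>\frac14$ for $t>T+\ell+2$.

It remains to bound $T$, which we may suppose is large. For $0\le t\le T/4$, convexity gives
\[
\beta^2\ge a^{3/2},\qquad b\le\frac{4\log a}{3T}\le1 .
\]
The first inequality and \eqref{axis} give $\Delta_1\alpha\le a-a^{3/2}\le-\frac12(a-1)$. Hence $\alpha(t)\le a-\frac14(a-1)t^2$. The second, with \eqref{lower} and $\log^2a\le a-1$, gives $\alpha(t)\ge1-2(a-1)/T^2$. Dividing by $a-1>0$, we find
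\[
t^2/4\le1+2/T^2\qquad\text{for all }0<t\le T/4.
\]
So $T\le C$.

We conclude that $\beta(t)\le C\ee^{-|t|/4}$, and the same bound holds for $\alpha=G_1\beta^2$. Inequality \eqref{sector} extends it to the plane.
\end{proof}

\begin{prop}\label{P:compact}
The set $\cK$ is compact in $[0,2]\times\cH$.
\end{prop}

\begin{proof}
The function $S=A_2A_3$ decays exponentially, uniformly over $\cK$, and it is unimodal along every lattice line. Hence $\int|D_jS|\le C$ for each $j$. The integral in \eqref{hatS} is therefore uniformly Lipschitz in $\eta$ and bounded by $C/w$. It follows that
\[
(1+\rho^2)v^2\le C\,1_{\Sigma_\ell}(1+\rho^2)^{-1}w^{-2}.
\]
The integral of the right side over $|\eta|>R$ tends to zero as $R\to\infty$, uniformly in $\ell$. By the Arzel\`a--Ascoli theorem, $\cK$ is precompact.

Consider a limit $(\ell,v)$ of points of $\cK\setminus\{p_*\}$. It is a limit solution. By Lemma~\ref{L:reg}, its field satisfies $A\ge0$, $a\ge1$ and $H_{ij}A\ge0$. By Lemma~\ref{L:pos}, it is either admissible or a limit spot with $\ell>0$.

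In the latter case the limit spot is degenerate, so $\ell\le\ell_*$ by Lemma~\ref{L:spec}. Along the sequence, we keep only the sources at $\ell e_2$ and $-\ell e_3$ in \eqref{match}. This gives
\[
\beta(\ell)\ge\tanh(\ell/2)\,(1+q)\,\alpha(\ell)\,\beta(\ell).
\]
Dividing by $\beta(\ell)>0$ and passing to the limit, we get $q+q^2\le1$. Hence $\ell=\ell_*$, and the limit is $p_*$.
\end{proof}

\subsection{Persistence of admissibility}

\begin{prop}\label{P:open}
Every limit solution sufficiently close to a given point of $\cK\setminus\{p_*\}$ belongs to $\cK$.
\end{prop}

\begin{proof}
Let limit solutions $(\ell_n,v_n)$ converge to $(\ell,v)\in\cK\setminus\{p_*\}$. We use the notation of Lemma~\ref{L:reg}.

\emph{Step 1: $A^n$ is real for large $n$.} Split $v_n$ into its parts $v_n^{\rm e}$ and $v_n^{\rm o}$, even and odd in $\rho$. Then $v_n^{\rm o}=2B_{\ell_n}(v_n^{\rm e},v_n^{\rm o})$. Suppose that $v_n^{\rm o}\ne0$ for infinitely many $n$. We normalise and use Lemma~\ref{L:HS} to obtain a nonzero $\psi=2B_\ell(v,\psi)$ which is odd in $\rho$. Its field is $\ii V$, where $V$ is real and nonzero, is odd along every $e_1$-line, and satisfies
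\begin{equation}\label{imag}
(1-\Delta_1)V_1=-A_2V_3-A_3V_2 .
\end{equation}

Since $(1-\Delta_1)A_1=A_2A_3$, summation by parts gives
\[
\int V_1(1-\Delta_1)V_1\ge\int\frac{A_2A_3}{A_1}V_1^2+c\int A_1(x)A_1(x+\ell e_1)\,\Big|D_1\frac{V_1}{A_1}\Big|^2
\]
for some $c>0$. This is an identity for compactly supported functions, and the inequality follows in general from Fatou's lemma. Now multiply \eqref{imag} by $V_1$, integrate, and add the two rotated equations. We obtain
\[
0\ge\int A_1A_2A_3\Big(\sum_j\frac{V_j}{A_j}\Big)^2+3c\int A_1(x)A_1(x+\ell e_1)\,\Big|D_1\frac{V_1}{A_1}\Big|^2 .
\]
So $V_1/A_1$ is constant on each $e_1$-line. Being odd, it vanishes, which is a contradiction.

\emph{Step 2: $A^n$ is admissible for large $n$.} Let $\zeta$ be a smooth radial cutoff with values in $[0,1]$. We take it equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$, with derivatives bounded independently of $R$. On real fields on $\Lambda_{\ell_n}$, define
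\[
\Phi(F)=G_1\big(\zeta A^n_2A^n_3+(1-\zeta)F_2F_3\big).
\]
Then $\Phi(A^n)=A^n$, and
\[
\|\Phi(F)-A^n\|_*\le C\big(\|(1-\zeta)A^n\|_*+\|F-A^n\|_*\big)\|F-A^n\|_* .
\]
By Lemma~\ref{L:reg} we can fix $R$ so that, for large $n$, the map $\Phi$ at least halves the distance to $A^n$ on a ball of fixed radius. The iterates $F^k=\Phi^k(\tilde A^n)$ then converge to $A^n$. They remain within $o(1)$ of $\tilde A^n$ as $n\to\infty$, uniformly in $k$.

The field $F^0=\tilde A^n$ is admissible. Suppose that $F^k$ is admissible, and consider the source $\zeta A^n_2A^n_3+(1-\zeta)F^k_2F^k_3$. It is within $o(1)$ of $\tilde A^n_2\tilde A^n_3$ in $\|\cdot\|_*$. By Lemma~\ref{L:strict}, it is therefore positive, with all $H_{ij}>0$, on the compact set $|x|\le R+10$. For $|x|\ge R+1$ it equals $F_2^kF_3^k$. So the source is admissible, and hence so is $F^{k+1}$.

It follows that $A^n$ is nonnegative and satisfies \eqref{adm}. It is positive by Lemma~\ref{L:pos}.
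\end{proof}

\subsection{Solutions near the bifurcation point}

The argument above fails at $p_*$, where the field has zeros. There we instead show that every nearby solution is the limit of an orbit of admissible fields, up to a symmetry.

\begin{prop}\label{P:local}
Let $(\ell,v)$ be a limit solution sufficiently close to $p_*$. If $\chi_\ell(v)=0$, then it is a limit spot. If $\chi_\ell(v)>0$, then it belongs to $\cK$, and with $t=\tanh(\ell/2)\chi_\ell(v)$ and $q_*=\ee^{-\ell_*}$ we have
\begin{equation}\label{pitch}
q+q^2=1-q_*^4\,t^2+O(t^3).
\end{equation}
The solutions with $\chi_\ell(v)>0$ lie on an analytic curve parametrised by $t$.
\end{prop}

\begin{proof}
Label lattice points by $(n_1,n_2,n_3)=(s_1,s_2,s_3)/\ell$, and multiply fields by $\tanh(\ell/2)$. Equation \eqref{match} becomes
\[
A=T_q(A):=\sum_{p\in\Z}q^{|p|}\,(\overline{A_2}\,\overline{A_3})(\cdot+p\ell e_1).
\]
The map $T_q$ is analytic on the real Banach space $Y$ of fields which tend to zero at infinity, with the supremum norm. It preserves admissibility, and it commutes with multiplication by $(-1)^{n_1}$.

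By the proof of Lemma~\ref{L:spec}, its derivative $K$ at $p_*$ is compact. It has simple eigenvalues $2$ and $1$, with left eigenvectors $\psi\mapsto\psi(0)$ and $\psi\mapsto\operatorname{Re}\psi(\ell e_2)$. The rest of its spectrum has modulus at most $q_*^2+q_*^4<\frac34$.

Consider the fields
\[
F^{c,\sigma}=c\,q_*^{(|n_2|+|n_3|)/2}\,\sigma^{|n_1|},\qquad c>0,\quad|\sigma|<1,
\]
with $0^0=1$. They are admissible for $\sigma>0$, and $F^{1,0}$ is the limit spot $p_*$. Given a fixed point $A$ of $T_q$ near $p_*$, we seek $(c,\sigma)$ and a sequence $(\psi^k)_{k\ge1}$ in $Y$, with $\sup_k(\frac43)^k\|\psi^k\|<\infty$, such that
\[
\psi^{k+1}=T_q(A+\psi^k)-T_q(A)\quad(k\ge0),\qquad\psi^0=F^{c,\sigma}-A .
\]
At $p_*$, the linearised system is $\psi^{k+1}-K\psi^k=h^k$ with $\psi^0\in\operatorname{span}(\partial_cF,\partial_\sigma F)$. The decay condition prescribes the two components of $\psi^0$ which belong to the eigenvalues $2$ and $1$, and it leaves the remaining component free. The two left eigenvectors, applied to $\partial_cF$ and $\partial_\sigma F$, form an invertible diagonal matrix. The linearised system is therefore uniquely solvable.

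The implicit function theorem now gives $(c,\sigma)$ with $T_q^k(F^{c,\sigma})\to A$. There are three cases.
\begin{itemize}
\item If $\sigma>0$, then $A$ is a limit of admissible fields.
\item If $\sigma=0$, then $A$ is supported on $\R e_1$ and is the limit spot.
\item If $\sigma<0$, then $(-1)^{n_1}A$ is a limit of admissible fields, so $\chi_\ell\le0$.
\end{itemize}
Lemma~\ref{L:pos} gives the first two assertions.

The eigenvalue $q+q^2$ is simple and crosses $1$ with nonzero speed. By the Crandall--Rabinowitz theorem \cite{CR}, the fixed points near $p_*$ other than limit spots form one analytic curve, which we parametrise by $t=\beta(\ell)$. By symmetry, the lines with $n_1$ even carry even powers of $t$, and the others carry odd powers. The term of order $t$ is supported on $n_1=\pm1$, and that of order $t^2$ on $n_1=0,\pm2$.

To first order, $A=qt$ at the points $(1,1,-2)$ and $(1,-2,1)$. Let $\beta_2=A(2,0,-2)$ and $\beta_2'=A(2,-1,-1)$. Up to errors $O(t^4)$, the equations on the lines $n_1=0$, $2$ and $1$ are
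\begin{gather*}
a=a^2+2qt^2,\qquad\alpha(\ell)=qa^2+(1+q^2)t^2,\\
\beta_2=q^2(1+q^2)\beta_2+q^3t^2,\qquad\beta_2'=2q^3\beta_2+q^2t^2,\\
t=(1+q)\,\alpha(\ell)\,t+q(q+q^2)\,t\,\beta_2' .
\end{gather*}
Using $q_*^2=1-q_*$, we find to order $t^2$ that $\alpha(\ell)=q-q_*^4t^2$, $\beta_2=\frac12t^2$ and $\beta_2'=q_*t^2$. The last equation becomes $1=q+q^2+(q_*^2-q_*^3)t^2+O(t^3)$, which is \eqref{pitch}.
\end{proof}

\section{Branches of the Reaction-Diffusion System}\label{s:global}

The RD system preserves neither positivity nor admissibility. We therefore transfer $\cK$ to it by a degree argument, using two standard facts.

The first is the Leray--Schauder continuation principle \cite{Deimling}. Let $X$ be a Banach space, let $\cO$ be bounded and relatively open in $[0,2]\times X$, and let $\mathcal C:\overline\cO\to X$ be compact. Suppose that $x=\mathcal C(\ell,x)$ has no solution on the relative boundary $\partial\cO$, and has nonzero degree at $\ell=2$. Then a compact connected set of solutions joins $\ell=2$ to $\ell=0$.

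The second concerns disjoint nonempty closed subsets $Z_0,Z_1$ of a compact connected metric space. There is then a connected set, disjoint from both, whose closure meets both \cite{Alexander}.

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Step 1: an isolating neighbourhood.} By Proposition~\ref{P:compact} there is an $R$ such that every element of $\cK$ has at least three quarters of its squared norm in $|\tau|\le R$. Fix $\ell_0\in(0,\ell_*/2]$ so that $P>6R$ when $\ell\le\ell_0$.

Let $\mathcal S$ be the set of limit spots with $\ell\in[\ell_*,2]$. Let $\cU$ be the open $r$-neighbourhood of $\cK\cup\mathcal S$ in $[0,2]\times\cH^2$, and put
\[
\cO=\{(\ell,\bv)\in\cU:\ \ell<\ell_0\ \text{ or }\ \chi_\ell(\bv)>0\}.
\]
We choose $r$ so small that the following statements hold.
\begin{enumerate}
\item[(A)] Every limit solution in $\overline\cO$ lies in $\cK\cup\mathcal S$, or is a limit spot with $\frac34\ell_*<\ell<\ell_*$.
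\item[(B)] The points of $\overline\cU$ with $\ell\ge\ell_0$ and $\chi_\ell\le0$ lie in a prescribed small neighbourhood of $\mathcal S$.
\item[(C)] The points of $\overline\cU$ with $\ell\le\ell_0$ have more than half of their squared norm in $|\tau|\le R$. The $L^2$ norm of $v_0$ is bounded below on $\overline\cU$.
\end{enumerate}
Statement (A) follows from Propositions~\ref{P:compact}, \ref{P:open} and \ref{P:local} and Lemma~\ref{L:spec}. Statement (B) holds because $\chi_\ell>0$ on $\cK\setminus\{p_*\}$ when $\ell>0$. Statement (C) follows from compactness.

Choose $\mathbf p_\ell\in\cH^2$, continuous in $\ell\in[0,2]$, with $\chi_\ell(\mathbf p_\ell)=1$ for $\ell\ge\ell_0$. To select one side of the pitchfork, we consider for $\delta\ge0$ the equation
\begin{equation}\label{pert}
\bv=\cT^m_\ell(\bv)+\delta\,\mathbf p_\ell .
\end{equation}

\emph{Step 2: compactness.} The closed convex hull of the projection of $\cK\cup\mathcal S$ to $\cH^2$ is compact. Let $\mathcal V$ be its closed $r$-neighbourhood, which is convex. By Proposition~\ref{P:red}, after decreasing $r$ there is a finite-rank orthogonal projection $\Pi$ such that
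\[
\|(1-\Pi)D\cT^m_\ell\|\le\tfrac12\quad\text{on }\mathcal V
\]
for all $\ell\in[0,2]$ and all large $m$, including $m=\infty$.

Composing with the nearest-point projection onto $\mathcal V$ extends $(1-\Pi)\cT^m_\ell$ to a contraction of $\cH^2$. The identity minus this contraction has an inverse $\Psi^m_\ell$, which is jointly continuous in $(1/m,\ell)$ and its argument. On $\overline\cU$, equation \eqref{pert} is equivalent to
\[
\bv=\Psi^m_\ell\big(\Pi\cT^m_\ell(\bv)+\delta\mathbf p_\ell\big).
\]
The right side is a compact map, jointly in all the parameters. So the Leray--Schauder degree is available. Also, solutions in $\overline\cU$ with $m\to\infty$ and $\delta\to0$ accumulate at limit solutions.

\emph{Step 3: there are no solutions on $\partial\cO$ for large $m$ and small $\delta>0$.} By (B), a point of $\partial\cO$ either lies near $\mathcal S$ and has $\chi_\ell=0$, or lies in $\partial\cU\cap\overline\cO$.

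For the first kind of point, note that the bordered operator
\[
(\psi,\delta)\mapsto\big(\psi-D\cT_\ell(v_\spot)\psi-\delta\mathbf p_\ell,\ \chi_\ell(\psi)\big)
\]
is invertible along $\mathcal S$. Indeed, suppose that it annihilates $(\psi,\delta)$. Applying $\chi_\ell$ to the first component gives $\delta=0$. Then $\psi=0$ by Lemma~\ref{L:spec}, and the operator has index zero. By Proposition~\ref{P:red}, near $\mathcal S$ the system formed by \eqref{pert} and $\chi_\ell(\bv)=0$ has at most one solution $(\bv,\delta)$ for each $\ell$. That solution is $(\bv^m_\spot(\ell),0)$, so there is none with $\delta>0$.

For the second kind, suppose that there are solutions in $\partial\cU\cap\overline\cO$ with $m\to\infty$ and $\delta\to0^+$. By (A), a subsequence converges to a limit spot with $\frac34\ell_*<\ell<\ell_*$, and this spot is nondegenerate. We subtract the equation for $\bv^m_\spot$ and use Proposition~\ref{P:red} and Lemma~\ref{L:spec}. The result is
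\begin{equation}\label{sign}
\frac{\chi_\ell(\bv)}{\delta}\to\frac1{1-q-q^2}.
\end{equation}
The limit is negative, whereas $\chi_\ell\ge0$ at these points of $\overline\cO$. This is a contradiction.

\emph{Step 4: the branch.} By Proposition~\ref{P:bounds}, the section of $\cU$ at $\ell=2$ is a small neighbourhood of the nondegenerate limit spot. It contains exactly one solution of \eqref{pert}, and this solution is nondegenerate. Formula \eqref{sign} holds here too, now with a positive limit, so the solution lies in $\cO$. The degree at $\ell=2$ is therefore $\pm1$, and a compact connected set of solutions joins $\ell=2$ to $\ell=0$.

Fix $m$, and take a Hausdorff limit of these sets as $\delta\to0$. This is a compact connected set of fixed points of $\cT^m_\ell$ in $\overline\cO$, which contains $(2,\bv^m_\spot(2))$ and meets $\ell=0$. Let $Z_0$ be its part with $\ell=0$. Let $Z_1$ be its part with $\ell\ge\ell_0$ and $\chi_\ell=0$, which by Step 3 consists of spots. We take for $\cB_m$ a connected subset which avoids $Z_0$ and $Z_1$ and whose closure meets both. Since $\ell>0$ on $\cB_m$, it corresponds to a connected set of $H^2$ solutions of \eqref{RD} with $\mu\le3/(c_0m^2)$.

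As $m\to\infty$, every accumulation point of the sets $\overline{\cB_m}$ is a limit solution in $\overline\cO$. It is not a nondegenerate limit spot, since the only solutions near such a point are the spots $\bv^m_\spot$. By (A),
\begin{equation}\label{conv}
\sup_{p\in\overline{\cB_m}}\operatorname{dist}(p,\cK)\to0\qquad\text{as }m\to\infty.
\end{equation}

\emph{Step 5: the properties (i)--(iv).} The norm bounds in (i) follow from (C) and the scaling of $\bv$. A localised solution whose symmetry group is larger than $\mathbb D_m$ is invariant under the rotation through $2\pi/(\nu m)$ for some $\nu\ge2$. Then $\bv$ is $P/\nu$-periodic. If $\ell\ge\ell_0$, this contradicts $\chi_\ell(\bv)>0$. If $\ell\le\ell_0$, then $\bv$ is invariant under a shift in $\tau$ of size between $P/3$ and $P/2$. So at most half of its squared norm lies in $|\tau|\le R$, which contradicts (C). This proves (i).

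The closure of $\cB_m$ meets $Z_1$, and $p_*$ is the only point of $\cK$ with $\ell\ge\ell_0$ and $\chi_\ell=0$. So \eqref{conv} gives (ii).

The closure also meets $Z_0$, and $\|\bu\|_{H^2}\le C\sqrt m\,\eps$. Hence it contains the Turing point. If $m$ is fixed and $\mu\to0$, then along a subsequence $\bv$ converges to a limit solution with $\ell=0$. By (A) this solution lies in $\cK$. On bounded sets of $\eta$, the coordinates $\eta$ and $(\xi-e_1)/\eps$ differ by $O(\eps)$, and both have Jacobian $\eps^2$. Fourier inversion in each of the $m$ sectors gives \eqref{profile}, and Proposition~\ref{P:bounds} gives the decay of $A$. This proves (iii).

Finally, by \eqref{pitch}, $\ell$ increases strictly with $t$ on the part of $\cK$ near $p_*$. Let $\ell'$ range over a compact interval $[\ell_1,\ell_2]$ lying slightly to the right of $\ell_*$. The set $\cK\cap\{\ell\le\ell'\}$ splits into a short arc containing $p_*$ and a remainder. These two parts are a positive distance apart, uniformly in $\ell'$.

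By \eqref{conv} and compactness, $\cB_m\cap\{\ell\le\ell'\}$ splits in the same way for large $m$. Both of its parts are nonempty, by (ii) and (iii). If one of them had no point with $\ell=\ell'$, it would be open and closed in the connected set $\cB_m$. So $\cB_m$ contains two different solutions with $\ell=\ell'$, and both have $\chi_\ell>0$.

A Euclidean motion which maps one of them to the other normalises $\mathbb D_m$, and so belongs to $\mathbb D_{2m}$. It therefore either fixes the solution or reverses the sign of $\chi_\ell$, and neither is possible. This proves (iv), with $\lambda_i=(\ell_i/\ell_*)^2$.
\end{proof}

\section{Conclusion}\label{s:conc}

For large $m$ divisible by six, the two accounts of how localised dihedral patterns arise describe the two ends of one branch. That branch leaves the radial spot at $\mu\sim\mu_m^*$, turns back, and reaches the Turing point as a superposition of hexagon patches. The rescaled diagram is the same for every system satisfying Hypotheses~\ref{h1} and \ref{h2}, and it does not involve the cubic terms.

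Several questions remain. The most natural is whether the same connection holds for $m=6$. Formula \eqref{par} would give $\mu_6^*\approx0.019$ for the SHE, but our argument has no small parameter there. Next, the determinant in the proof of Theorem~\ref{T1} vanishes at $q=1$ when $m\equiv\pm1$ modulo $6$. These modes are marginal when $m^2\mu\to0$, and higher-order terms will decide whether they produce further bifurcations. It would also be useful to know whether $\cK$ is a single arc with exactly one fold. Finally, the snaking observed in \cite{LSAC,HBL} takes place where the cubic terms saturate the pattern, and so lies beyond the scaling used here.

\end{document}
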